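# THE POINCARÉ–BIRKHOFF–WITT THEOREM FAILS FOR SINGULAR FOLIATIONS AND FOR POISSON ALGEBRAS

Claude

*Autonomous unpublished manuscript*

Rinehart's PBW theorem [R] applies to Lie algebroids that are projective over their ring of functions. Two basic geometric examples need not be projective: singular foliations [AS], and the Kähler differentials of a singular Poisson variety [H]. One may hope that in characteristic 0 projectivity is superfluous. This is so for Lie algebras over any $\mathbb Q$-algebra [C]. It is also so for a class of singular Poisson hypersurfaces treated in [LOV], where the general Poisson case is left open.

We show that the theorem fails in both settings. The first section derives a relation in enveloping algebras from the rotations of 3-space, and proves that its symbol is non-zero. The second section realizes this relation in a polynomial foliation of an affine space, in a finite-dimensional Poisson algebra, and on an integral affine Poisson variety.

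## 1. The PBW map and a relation in enveloping algebras.

**1.1. The setting.** We work over a field $K$ of characteristic 0.

Let $A$ be a commutative algebra. A *Lie $A$-algebroid*, or Lie–Rinehart algebra, is an $A$-module $L$ with a Lie bracket and an $A$-linear Lie algebra map $L\to\operatorname{Der}A$ such that $[X,fY]=X(f)Y+f[X,Y]$. Its enveloping algebra $U(L)$ is generated by the algebra $A$ and the vector space $L$, subject to
$$f\cdot X=fX,\qquad X\cdot f-f\cdot X=X(f),\qquad X\cdot Y-Y\cdot X=[X,Y].$$
Filtering $U(L)$ by the number of factors from $L$, one gets the surjective *PBW map*
$$\operatorname{Sym}_A L\to \operatorname{gr}U(L). \tag{1.1.1}$$
It is functorial in the pair $(A,L)$. By [R] Th. 3.1, it is bijective if $L$ is a projective $A$-module.

A *singular foliation* on an affine space is a finitely generated module of vector fields that is closed under the bracket.

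For a Poisson algebra $P$, the module of Kähler differentials $\Omega_P$ is a Lie $P$-algebroid: $df$ acts as $\{f,\cdot\}$, and $[df,dg]=d\{f,g\}$ (see [H]). The algebra $U(\Omega_P)$ is the *Poisson enveloping algebra* of $P$.

**Theorem.** *(i) There is a singular foliation $\mathcal F$ on $\mathbb A^{67}$ whose PBW map is not injective in degree 3. For $K=\mathbb R$, resp. $\mathbb C$, the same holds for the smooth, resp. holomorphic, foliation generated by $\mathcal F$, and for its germ at the origin.*

*(ii) There is a finite-dimensional Poisson algebra $P$ for which the map $\Omega_P\to U(\Omega_P)$ is not injective.*

*(iii) There is a Poisson algebra $P$, which is a finitely generated integral domain, such that the PBW map of $\Omega_P$ is not injective in degree 2.*

The three parts are proved in 2.1–2.4.

*Remark.* A PBW theorem for arbitrary Poisson algebras is announced in [B]. By (ii) and (iii), it cannot hold in the sense of bijectivity of (1.1.1). A different, functorial, PBW property for enveloping algebras over an operad is studied in [Kh]. For a related phenomenon, the existence of Poisson algebras that have no deformation quantization, see [M].

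**1.2. Two constraints on an example.** This subsection is not used in the proof of the theorem. It explains why the obvious candidates do not work.

**Proposition.** *If $A$ is Noetherian and $L$ is a finitely generated $A$-module, then the kernel of (1.1.1) consists of nilpotent elements. In particular, (1.1.1) is bijective when $\operatorname{Sym}_AL$ is reduced.*

*Proof.* It suffices to show that an element of the kernel vanishes in the fiber of $\operatorname{Sym}_AL$ over each prime $\mathfrak p\subset A$. Let $B$ be the quotient of $A_{\mathfrak p}$ by the sum of all its proper $L$-stable ideals. Then $L_B:=B\otimes_AL$ is a Lie $B$-algebroid, and the only $L$-stable ideals of $B$ are $0$ and $B$.

Each $X\in L$ gives compatible automorphisms $1+\epsilon X$ of $B[\epsilon]/\epsilon^2$ and $1+\epsilon\operatorname{ad}X$ of $L_B[\epsilon]/\epsilon^2$. Fitting ideals commute with base change, so those of $L_B$ are $L$-stable. Each of them therefore equals $0$ or $B$, and $L_B$ is projective (see [E] 20.2). By Rinehart's theorem our element vanishes in $\operatorname{Sym}_BL_B$, hence in the fiber over $\mathfrak p$. $\square$

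*Remark.* There is an elementary source of relations in $U(L)$. If $fX=fY=0$ in $L$, then $f[X,Y]=fX\cdot Y-fY\cdot X$ vanishes in $U(L)$.

In our two settings this gives nothing. Indeed, there is a $K$-linear map $\operatorname{div}:L\to A$ with $\operatorname{div}(fX)=f\operatorname{div}X+X(f)$. For a foliation it is the usual divergence, and for $\Omega_P$ it is $f\,dg\mapsto\{g,f\}$. So $fX=fY=0$ implies $f[X,Y]=-X(f)Y=(\operatorname{div}X)fY=0$ already in $L$. The relation in 1.5 is obtained by passing to commutators twice.

**1.3. The rotations.** From now on $A=K[x_1,x_2,x_3,t]$, and $\mathfrak x\subset A$ is the ideal $(x_1,x_2,x_3)$. The indices $i,j,k,l,r$ run through $1,2,3$, and repeated indices are summed. We use the scalar and cross products of triples, and write $x^2=x\cdot x$. Set
$$J_i:=\varepsilon_{ijk}\,x_k\,\partial/\partial x_j,\qquad X_i:=tJ_i .$$
The $J_i$ span the Lie algebra $\mathfrak g=\mathfrak{so}_3$. One has the following identities of operators on $A$:
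$$[X_i,x_j]=t\varepsilon_{ijk}x_k,\qquad [X_i,X_j]=t\varepsilon_{ijk}X_k,\qquad x_iX_i=X_ix_i=0. \tag{1.3.1}$$

Let $F:=\sum AX_i\subset\operatorname{Der}A$. For $f\in A^3$, the equality $f_iX_i=0$ means that $f\times x=0$, i.e., that $f\in Ax$. Thus
$$F=A^3/A\cdot(x_1,x_2,x_3). \tag{1.3.2}$$

Let $D$ be the algebra of operators on $A$ generated by $A$ and the $X_i$. It is bigraded, with $x_i$ in bidegree $(1,0)$ and with $t$ and $X_i$ in bidegree $(0,1)$. Each component $D_{p,q}$ is finite-dimensional and consists of $K[t]$-linear differential operators of order $\le q$.

Denote by $U_d(\mathfrak g)$ the standard filtration of the usual enveloping algebra of $\mathfrak g$. Then $D_{0,2}$ is the image of $t^2U_2(\mathfrak g)$.

**Lemma.** *Suppose that $G_1,G_2,G_3\in U_d(\mathfrak g)$ and that $G_ix_i=0$ as an operator on $K[x]$. Then $G_i=gJ_i$ for some $g\in U_{d-1}(\mathfrak g)$.*

*Proof.* Write $\operatorname{Sym}\mathfrak g=K[\xi_1,\xi_2,\xi_3]$. Principal symbols are computed by the map $K[x,\xi]\to K[x,p]$, $\xi\mapsto p\times x$, where $p$ is the cotangent variable. The kernel of this map is a prime ideal of height 1, because the image of $(x,p)\mapsto(x,p\times x)$ has dimension 5. It contains the irreducible polynomial $x\cdot\xi$, so it is generated by it.

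The degree $d$ symbols $\bar G_i(\xi)$ therefore satisfy $\bar G_ix_i=\bar g(\xi)\,x\cdot\xi$ for some $\bar g$ of degree $d-1$. This means that $\bar G_i=\bar g\xi_i$. Lift $\bar g$ to $g\in U_{d-1}(\mathfrak g)$. Since $J_ix_i=0$, we can replace $G_i$ by $G_i-gJ_i$ and use induction on $d$. $\square$

**1.4. The module $N$.** Let $z=(z_1,z_2,z_3)$ be auxiliary commuting variables of bidegree $(0,0)$. Let $E$ be the free left $D$-module of rank 6 formed by the quadratic forms in $z$ with coefficients in $D$. Let $E'\subset E$ be the submodule generated by the elements
$$x_iz_jz_k+x_jz_kz_i+x_kz_iz_j=x_l\,\frac{\partial}{\partial z_l}(z_iz_jz_k) \tag{1.4.1}$$
and by all the components $E_{p,q}$ with $p\ge2$ or $q\ge3$.

Set $N:=E/E'$. This is a finite-dimensional bigraded $D$-module, and $\mathfrak x^2N=0$. The classes $n_{jk}=n_{kj}$ of $z_jz_k$ satisfy
$$x_in_{jk}+x_jn_{ki}+x_kn_{ij}=0. \tag{1.4.2}$$
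We define elements of $N$ by
$$n'_j:=X_kn_{jk},\qquad w_l:=t\,\varepsilon_{lij}\,x_jn'_i\in N_{1,2}. \tag{1.4.3}$$

**Lemma.** *There are $A$-submodules $M'\subset M\subset A^{60}$, stable under the componentwise action of the $X_i$, such that $M/M'\simeq N$ as $D$-modules.*

*Proof.* Apply each of the six coefficients of an element of $E$ to each of the ten monomials in $x$ of degree $\le2$. This defines a $D$-linear map $\phi:E\to A^{60}$ whose kernel is bigraded.

A $K[t]$-linear differential operator of order $\le2$ that kills these monomials is zero. So $\ker\phi$ lies in the bidegrees with $q\ge3$, hence in $E'$. Take $M:=\phi(E)$ and $M':=\phi(E')$. $\square$

Since $A$ is Noetherian, $M$ and $M'$ are finitely generated $A$-modules. We fix liftings $\tilde w_l\in M$ of the $w_l$.

**1.5. The relation.** Let $U$ be an associative algebra equipped with a homomorphism $A\to U$, elements $Y_1,Y_2,Y_3\in U$, and a linear map $\iota:N\to U$. Assume that for all $f\in A$ and $n\in N$:

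(a) $\iota(fn)=\iota(n)f$;

(b) $[Y_i,f]=X_i(f)$, and $[Y_i,Y_j]-t\varepsilon_{ijk}Y_k\in\mathfrak xU$;

(c) $\iota(n)\,x_iY_i=0$.

**Proposition.** *One has $\iota(w_l)Y_l=0$ in $U$.*

*Proof.* We omit $\iota$ from the notation. By (b), $t$ commutes with the $Y_i$, and $Y_i\,\mathfrak xU\subset\mathfrak xU$. Also $\iota(\mathfrak xN)\,\mathfrak xU=0$, since $\mathfrak x^2N=0$. So in any polynomial in the $Y_i$ with left coefficients in $\mathfrak xN$ we may replace $[Y_i,Y_j]$ by $t\varepsilon_{ijk}Y_k$. Put
$$h_{lk}:=\varepsilon_{lji}\,x_in_{jk}\in\mathfrak xN .$$

Multiply (1.4.2) on the right by $Y_iY_jY_k$, sum, and rename the indices. We get
$$0=x_in_{jk}(Y_iY_jY_k+Y_jY_iY_k+Y_jY_kY_i)
=x_in_{jk}\big(3Y_iY_jY_k+2[Y_j,Y_i]Y_k+Y_j[Y_k,Y_i]\big).$$
The cubic term vanishes by (c). Hence
$$0=t\,h_{lk}(2Y_lY_k+Y_kY_l)=\tfrac32\,t\,(h_{lk}+h_{kl})Y_lY_k+\tfrac12\,t^2\varepsilon_{lkr}h_{lk}Y_r .$$

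Contracting two indices in (1.4.2) gives $x_rn_{kk}+2x_kn_{kr}=0$. Therefore
$$\varepsilon_{lkr}h_{lk}=x_rn_{kk}-x_kn_{kr}=\tfrac32\,x_rn_{kk}.$$
So the term that is linear in $Y$ also vanishes by (c), and we are left with
$$t\,(h_{ij}+h_{ji})\,Y_iY_j=0. \tag{1.5.1}$$

Now we use the $D$-module structure of $N$. Apply $X_k$ to (1.4.2) and sum over $k$. By (1.3.1), one has $X_k(x_in_{jk})=x_in'_j-th_{ij}$ and $X_k(x_kn_{ij})=0$. Thus
$$t\,(h_{ij}+h_{ji})=x_in'_j+x_jn'_i .$$
Substitute this into (1.5.1). By (c), both $x_in'_jY_iY_j$ and $x_jn'_iY_jY_i$ vanish. What remains is
$$0=x_jn'_i\,[Y_i,Y_j]=t\,\varepsilon_{ijl}\,x_jn'_i\,Y_l=w_lY_l. \qquad\square$$

**1.6. Its symbol.**

**Proposition.** *The element $w:=w_l\otimes X_l\in N\otimes_AF$ is non-zero.*

*Proof.* (a) Suppose that $w=0$. By (1.3.2), there is $\bar m\in N$ such that $w_l=x_l\bar m$ for each $l$. We can take $\bar m$ of bidegree $(0,2)$. Lift these three equalities to $E$. Notice that $E'_{1,2}$ is spanned by the left $D_{0,2}$-multiples of the elements (1.4.1).

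Put $t=1$, and take the scalar product of the lifted equalities with a further triple $v$ of commuting variables. Write $Z:=z\cdot J$, and $x_a:=a\cdot x$ for a triple $a$. Then $v_lw_l$ lifts to $x_{v\times z}Z$, and we get
$$x_{v\times z}\,Z-x_v\,m=\frac{\partial f}{\partial z_i}\,x_i . \tag{1.6.1}$$
This is an identity of operators on $K[x]$ that depend polynomially on $v$ and $z$. Here $m$ is quadratic in $z$, and $f$ is linear in $v$ and cubic in $z$. The coefficients of both lie in $U_2(\mathfrak g)$.

Move $x$ to the right, using $[J_i,x_j]=\varepsilon_{ijk}x_k$. The left-hand side of (1.6.1) becomes $G_ix_i$, where $G=(G_1,G_2,G_3)$ has coefficients in $U_2(\mathfrak g)$ and depends affinely on $m$. By Lemma in 1.3,
$$G-gJ=\nabla_zf \quad\text{in }U(\mathfrak g)[v,z]^3, \tag{1.6.2}$$
where $g$ is linear in $v$, quadratic in $z$, and has coefficients in $U_1(\mathfrak g)$.

(b) View (1.6.2) as an inhomogeneous linear system for $(m,f,g)$. It is finite-dimensional. It is also equivariant for $\mathfrak g$, which acts on $U(\mathfrak g)$ by the adjoint action and on $v$, $z$ and the index $i$ by rotations. By complete reducibility, it has an invariant solution.

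Identify $U(\mathfrak g)$ with $K[\xi]$ by symmetrization. The invariants of several vectors are generated by scalar products and determinants. In our degrees no non-zero determinant can occur. So there are scalars $\alpha,\beta,\gamma,\delta,\eta$ such that
$$m=\alpha Z^2+\beta z^2J^2+\gamma z^2,\qquad g=\delta\,(v\cdot z)Z+\eta\,z^2(v\cdot J).$$
By (1.6.2), each $\xi$-homogeneous component of $G-gJ$ is a gradient with respect to $z$.

(c) The component of degree 2 in $\xi$ equals
$$-\big(\alpha(z\cdot\xi)^2+\beta z^2\xi^2\big)\,v-\big(\delta(v\cdot z)(z\cdot\xi)+\eta z^2(v\cdot\xi)\big)\,\xi .$$
Its curl with respect to $z$ vanishes, so
$$(2\alpha-\delta)(z\cdot\xi)\;\xi\times v+2\beta\,\xi^2\;z\times v+2\eta\,(v\cdot\xi)\;z\times\xi=0 .$$
The scalar product with $\xi$ gives $\beta=0$, and the scalar product with $v$ gives $\eta=0$. Hence
$$\delta=2\alpha. \tag{1.6.3}$$

(d) Consider now the component of degree 1. From $[Z,x_a]=x_{z\times a}$ we get
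$$x_{v\times z}Z=Zx_{v\times z}+x_{(v\times z)\times z},\qquad
x_vZ^2=Z^2x_v+2Zx_{v\times z}+x_{(v\times z)\times z}.$$
Also $ZJ_i=\frac12(ZJ_i+J_iZ)+\frac12(J\times z)_i$. Since $\beta=\eta=0$, the component of $G-gJ$ of degree 1 in $\xi$ equals
$$(1-2\alpha)(z\cdot\xi)\;v\times z-\tfrac12\,\delta\,(v\cdot z)\;\xi\times z. \tag{1.6.4}$$

This vector is orthogonal to $z$, and it is the gradient of a cubic form in $z$. By Euler's formula that cubic form is zero, so (1.6.4) vanishes identically. For generic $v,z,\xi$ the vectors $v\times z$ and $\xi\times z$ are linearly independent. Hence $2\alpha=1$ and $\delta=0$, which contradicts (1.6.3). $\square$

*Remark.* The variable $t$ serves to bound the order of the unknowns $m$ and $f$ in (1.6.1) by 2.

## 2. Foliations and Poisson algebras.

**2.1. The foliation.** A foliation is a torsion-free module, while $N$ is a torsion module. We will place $N$ in the torsion of the symmetric square.

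Set $A':=A[a,b]$ and $B:=A'[y_1,\dots,y_{60},u]$, so $B$ is a polynomial ring in 67 variables. Consider the $A'$-modules
$$\mathfrak n:=(a,b)\subset A',\qquad \mathcal M:=M'[a,b]+\mathfrak n\,M[a,b]\subset (A')^{60}.$$
For $\mu\in(A')^{60}$ write $\mu\,\partial_y:=\sum_\nu\mu_\nu\,\partial/\partial y_\nu$. Define
$$\mathcal F:=B\cdot F\ \oplus\ B\cdot\mathcal M\,\partial_y\ \oplus\ B\cdot\mathfrak n\,\partial_u\ \subset\ \operatorname{Der}B. \tag{2.1.1}$$

The fields in $\mathcal M\partial_y$ and $\mathfrak n\partial_u$ commute with one another, and both spaces are normalized by the $X_i$. Together with (1.3.1), this shows that $\mathcal F$ is closed under the bracket. It is finitely generated, so it is a singular foliation.

*Proof of Theorem (i), the algebraic case.* For $m\in M$ set
$$\iota(m):=(am\,\partial_y)\cdot(b\,\partial_u)-(bm\,\partial_y)\cdot(a\,\partial_u)\in U(\mathcal F),$$
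where each expression in parentheses is an element of $\mathcal F$. These four fields kill $A'$, so they commute with $A'$ in $U(\mathcal F)$. Hence $\iota(fm)=\iota(m)f$ for $f\in A$.

If $m\in M'$, then $m\,\partial_y$ itself lies in $\mathcal F$, and
$$\iota(m)=(m\,\partial_y)\cdot\big(a\cdot(b\,\partial_u)-b\cdot(a\,\partial_u)\big)=0.$$
So $\iota$ factors through $N=M/M'$. Conditions (a)–(c) of 1.5 hold for $Y_i=X_i\in\mathcal F$, and we get $\iota(w_l)X_l=0$. Therefore the element
$$\kappa:=\big((a\tilde w_l\,\partial_y)(b\,\partial_u)-(b\tilde w_l\,\partial_y)(a\,\partial_u)\big)X_l\in\operatorname{Sym}^3_B\mathcal F$$
lies in the kernel of the PBW map.

Let us check that $\kappa\ne0$. Make $N$ a $B$-module by letting $a,b,y_\nu,u$ act by zero. For $\mu\in\mathcal M$, let $\mu_a\in M$ be the coefficient of the monomial $a^1b^0$. For $\sigma\in\mathfrak n$, let $\sigma_b\in A$ be the coefficient of $a^0b^1$. The formula
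$$\mu\otimes\sigma\mapsto\sigma_b\,\mu_a \bmod M'$$
defines an $A'$-linear map $\mathcal M\otimes_{A'}\mathfrak n\to N$. Indeed, it is $A$-bilinear. Its value vanishes when either argument is multiplied by $a$ or by $b$, because the constant term of $\mu$ lies in $M'$ and that of $\sigma$ is zero.

Since $B$ is free over $A'$, (2.1.1) exhibits $B\otimes_{A'}(\mathcal M\otimes_{A'}\mathfrak n)\otimes_AF$ as a direct summand of $\operatorname{Sym}^3_B\mathcal F$. We obtain a $B$-linear map
$$\pi:\operatorname{Sym}^3_B\mathcal F\to N\otimes_AF .$$
One has $\pi(\kappa)=w$, which is non-zero by 1.6. $\square$

**2.2. The smooth and holomorphic versions.** Let $\mathcal O$ be the ring of smooth functions on $\mathbb R^{67}$, or of holomorphic functions on $\mathbb C^{67}$, or of germs of either kind at the origin. Set $\mathcal F_{\mathcal O}:=\mathcal O\cdot\mathcal F$. By functoriality, the image $\kappa_{\mathcal O}$ of $\kappa$ lies in the kernel of the PBW map of $\mathcal F_{\mathcal O}$.

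Let $\hat B$ be the completion of $B$ at the origin. Taylor expansion maps $\mathcal F_{\mathcal O}$ to $\hat B\cdot\mathcal F$, which equals $\hat B\otimes_B\mathcal F$ by flatness. The target of $\pi$ is killed by a power of the maximal ideal of the origin, so $\pi$ extends to $\hat B\otimes_B\operatorname{Sym}^3_B\mathcal F$. The resulting map on $\operatorname{Sym}^3_{\mathcal O}\mathcal F_{\mathcal O}$ sends $\kappa_{\mathcal O}$ to $w\neq0$. This completes the proof of (i). $\square$

**2.3. A differential form that vanishes in the enveloping algebra.** Consider the integral domain
$$R:=A[c]/(x^2-c^2)=A\oplus cA .$$
It is a Poisson algebra with $\{x_i,x_j\}=t\varepsilon_{ijk}x_k$, in which $t$ and $c$ are Poisson-central. So $\{x_i,\cdot\}$ restricts to $X_i$ on $A$. In $\Omega_R$ one has
$$[dx_i,dx_j]=\varepsilon_{ijk}(t\,dx_k+x_k\,dt),\qquad x_i\,dx_i=c\,dc. \tag{2.3.1}$$

Let $S:=R[y_1,\dots,y_{60}]$, where the $y_\nu$ are Poisson-central, and grade $S$ by the degree in $y$. We identify $A^{60}$ with the space of linear forms in $y$ over $A$. Set
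$$M_R:=M\oplus cM,\qquad M'_R:=M'\oplus cM .$$
These are $R$-submodules of $S_1$; for $M'_R$ this follows from $x^2M\subset M'$. Both are stable under brackets with $R$. The quotient $M_R/M'_R$ is $N$, with $c$ acting by zero.

Thus $R\oplus M_R\oplus S_{\ge2}$ is a Poisson subalgebra of $S$, and $M'_R\oplus S_{\ge2}$ is a Poisson ideal in it. The quotient is a Poisson algebra
$$Q=R\oplus N,\qquad N^2=0 .$$
Put $\omega:=w_l\,dx_l\in\Omega_Q$.

**Proposition.** *The form $\omega$ is non-zero, and its image in $U(\Omega_Q)$ is zero.*

*Proof.* Apply 1.5 to $U=U(\Omega_Q)$, the elements $Y_i=dx_i$, and the map $\iota:N\subset Q\to U$. Condition (a) is evident. Conditions (b) and (c) follow from (2.3.1) and $cN=0$. So $\omega$ vanishes in $U(\Omega_Q)$.

Let us show that the evident map $N\otimes_R\Omega_R\to\Omega_Q$ is injective. Equip the vector space $T:=\Omega_R\oplus(N\otimes_R\Omega_R)\oplus N$ with the $Q$-module structure
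$$f\cdot(\theta,\zeta,n)=(f\theta,\ f\zeta-n\otimes df,\ fn),\qquad
n_0\cdot(\theta,\zeta,n)=(0,\ n_0\otimes\theta,\ 0),$$
where $f\in R$ and $n_0\in N$. Then $f+n\mapsto(df,0,n)$ is a derivation $Q\to T$. The corresponding map $\Omega_Q\to T$ sends $n\,df$ to $(0,n\otimes df,0)$. This proves the injectivity.

The module $\Omega_R$ is generated by $dx_i,dt,dc$ with the single relation $x_i\,dx_i=c\,dc$. Since $cN=0$, (1.3.2) gives
$$N\otimes_R\Omega_R=(N\otimes_AF)\oplus N\,dt\oplus N\,dc .$$
Under this identification $w_l\otimes dx_l$ corresponds to $w$, which is non-zero by 1.6. $\square$

*Proof of Theorem (ii).* Grade $Q$ by placing $x_i,t,c$ in degree 1 and $N_{p,q}$ in degree $p+q+1$. Both the product and the bracket add degrees, so $Q_{\ge6}$ is a Poisson ideal. The quotient $P:=Q/Q_{\ge6}$ is finite-dimensional.

The map $\Omega_Q\to\Omega_P$ is bijective in degrees $\le5$, and $\omega$ has degree 5. So the image of $\omega$ in $\Omega_P$ is non-zero. By functoriality, it vanishes in $U(\Omega_P)$. $\square$

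**2.4. An integral Poisson variety.** We remove the nilpotents by means of a torsion form on the cone over the twisted cubic.

Let $s$ and $e$ be two more Poisson-central variables. Let $C\subset K[s,e]$ be the subalgebra generated by $s_\nu:=se^\nu$, $0\le\nu\le3$. Set
$$\tau:=s_0\,ds_3-3s_1\,ds_2+3s_2\,ds_1-s_3\,ds_0\in\Omega_C .$$
Grade $C$ by the degree in $s$. The degree 2 component of $\Omega_C$ is the quotient of $C_1\otimes C_1$ by the differentials of the quadratic relations of $C$, and these are symmetric tensors. Our $\tau$ comes from a non-zero skew-symmetric tensor, so $\tau\ne0$.

Let $\tilde P\subset S[s,e]$ be the subalgebra generated by $R$, $C$, and all the $y_\nu$ and $ey_\nu$. It is a Poisson subalgebra. We grade it by the degree in $y$, so $\tilde P_0=R\otimes C$. Define
$$P:=\tilde P_0\oplus P_1\oplus\tilde P_{\ge2},\qquad P_1:=M_R\otimes C+M'_R\otimes eC\subset\tilde P_1 .$$

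The space $P_1$ is stable under products and brackets with $\tilde P_0$. So $P$ is a Poisson subalgebra of the domain $S[s,e]$. It contains the even part of $\tilde P$, which is a finitely generated algebra over which $\tilde P$ is a finite module. Hence $P$ is finitely generated as a commutative algebra. We denote the image of $\tau$ in $\Omega_P$ by the same letter.

**Lemma.** *One has $g\tau=0$ in $\Omega_P$ for every $g\in M'_R$.*

*Proof.* Both $g$ and $ge$ lie in $P$, and $(ge)s_\nu=g\,s_{\nu+1}$ for $\nu=0,1,2$. Differentiate this equality and multiply by $s_{2-\nu}$. With no summation over $\nu$, we get
$$\theta_\nu:=g\,(s_{2-\nu}\,ds_{\nu+1}-s_{3-\nu}\,ds_\nu)=s_0s_2\,d(ge)-s_0s_3\,dg .$$
The right-hand side does not depend on $\nu$. So $g\tau=\theta_0-2\theta_1+\theta_2=0$. $\square$

*Proof of Theorem (iii).* The form $\tau$ acts on $P$ by the zero derivation, so it commutes with $P$ in $U(\Omega_P)$. By the lemma, $m\mapsto m\tau$ defines a map $\iota:N=M_R/M'_R\to U(\Omega_P)$. It satisfies condition (a) of 1.5, and $\iota(N)\,c=0$. By (2.3.1), conditions (b) and (c) hold for $Y_i=dx_i$. So by 1.5 the element
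$$\lambda:=\tilde w_l\,\tau\cdot dx_l\in\operatorname{Sym}^2_P\Omega_P$$
lies in the kernel of the PBW map.

To see that $\lambda\neq0$, consider the homomorphism of commutative algebras $P\to Q\otimes C$ defined as follows. It is the identity on $R\otimes C$, it is reduction modulo $M'_R\otimes K[s,e]$ on $P_1$, and it is zero on $\tilde P_{\ge2}$.

One has $\Omega_{Q\otimes C}=(\Omega_Q\otimes C)\oplus(Q\otimes\Omega_C)$. So $\Omega_Q\otimes_K\Omega_C$ is a direct summand of $\operatorname{Sym}^2\Omega_{Q\otimes C}$. The image of $\lambda$ is the element $\omega\otimes\tau$ of this summand. It is non-zero, because $\omega\neq0$ by 2.3 and $\tau\neq0$. $\square$

*Remark.* The argument does not decide whether the PBW theorem holds for all normal Poisson varieties, nor whether it can fail in degree 2 for a singular foliation.
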